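\documentclass{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Non-existence of linear topologies]{Non-existence of linear topologies for the It\^o map and for singular SPDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lyons and Sugita showed that L\'evy's area is not continuous on any separable Banach space carrying Wiener measure. We decide the corresponding question for all stochastic differential equations with smooth bounded coefficients and for all vector topologies, with no assumption of separability, convexity, metrizability or measurability. Either the noise vector fields commute on the reachable set, and the It\^o map is continuous in the uniform norm, or it is continuous for no vector topology. More generally, a continuous function of the Brownian rough path is continuous for some vector topology exactly when it does not depend on the area. For a class of Gaussian signals that includes fractional Brownian motion with Hurst index above $1/3$, we find the exact spectral threshold for these results. The same method shows that a divergent counterterm excludes every vector topology for a singular SPDE. In particular, the solution maps of the KPZ, $\Phi^4_2$, $\Phi^4_3$ and parabolic Anderson equations are discontinuous almost everywhere in every such topology.
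\end{abstract}

\keywords{It\^o map, rough paths, topological vector spaces, Gaussian measures, renormalisation}
\maketitle

\section{Preliminaries}

\subsection{Gaussian measures and vector topologies}

Let $\mu$ be a centred Gaussian measure on a separable Banach space $W$, with Cameron--Martin space $\cH$; see \cite{Bog} for background. We write $\mu^*$ for its outer measure. Throughout, $\cY$ is a separable metric space, whose metric $\dist$ we take to be bounded by $1$. The space $W$ only serves to fix a $\sigma$-field. The topologies we are interested in are the following.

\begin{definition}\label{def:lin}
A \emph{linear setting} is a triple $(E,\tau,D)$, where $E\subset W$ is a linear subspace with $\mu^*(E)=1$, $\tau$ is any topology that makes $E$ a topological vector space, and $D\subset W$ is a Borel set with $\mu(D)=1$. The \emph{continuity points} of a Borel map $F:W\to\cY$ are the points of $E\cap D$ at which $F|_{E\cap D}$ is $\tau$-continuous.

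We call $F$ \emph{linearly continuous} if, in some linear setting, its continuity points have outer measure one. We call $F$ \emph{totally discontinuous} if, in every linear setting, they form a null set.
\end{definition}

No relation is assumed between $\tau$ and the topology or the $\sigma$-field of $W$. Because of the set $D$, neither notion depends on the version of $F$. If some version of $F$ is continuous on some normed space of full measure, separable or not, then $F$ is linearly continuous.

\subsection{Rough differential equations and Gaussian signals}\label{sec:rp}

Let $d\ge2$ and $\alpha\in(1/3,1/2)$. We write $x_{s,t}=x_t-x_s$, and also $x_J=x_{s,t}$ if $J=[s,t]$. Let $\cC$ be the set of pairs $\bx=(x,A)$, where $x:[0,1]\to\R^d$ starts at $0$ and the antisymmetric matrices $A_{s,t}$ satisfy
\[
A_{s,t}=A_{s,r}+A_{r,t}+\tfrac12\,x_{s,r}\wedge x_{r,t},\qquad (v\wedge w)^{ij}=v^iw^j-v^jw^i ,
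\]
with $|x_{s,t}|=o(|t-s|^\alpha)$ and $|A_{s,t}|=o(|t-s|^{2\alpha})$ uniformly. With the metric $\|x-x'\|_\alpha+\|A-A'\|_{2\alpha}$ this is the Polish space of geometric $\alpha$-H\"older rough paths. A Lipschitz path is lifted by $A_{s,t}=\frac12\int_s^tx_{s,u}\wedge dx_u$, and lifts of smooth paths are dense \cite[Theorem 8.22]{FV}.

Two operations on $\cC$ will be used. The first is translation $T_h\bx$ by a $C^1$ path $h$. It is jointly continuous, and it maps the lift of a smooth $x$ to the lift of $x+h$. The second is
\[
\bx+g:=(x,\,A_{s,t}+g_{s,t}),
\]
where $g$ is an antisymmetric-matrix-valued path with $g_0=0$ and $|g_{s,t}|=o(|t-s|^{2\alpha})$ uniformly. Such $g$ form a Banach space $\mathcal G$ in which $C^1$ paths are dense. Two elements of $\cC$ with the same first level differ by an element of $\mathcal G$.

Given vector fields $V_0,\dots,V_d\in C^3_b(\R^e,\R^e)$ and $y_0\in\R^e$, the equation
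\begin{equation}\label{eq:rde}
dy=V_0(y)\,dt+\sum_{i=1}^dV_i(y)\,d\bx^i
\end{equation}
has a unique solution $y^{\bx}\in C([0,1],\R^e)$ started at $y_0$. It depends continuously on $\bx\in\cC$, it is the classical solution when $x$ is Lipschitz, and it satisfies
\begin{equation}\label{eq:davie}
\begin{split}
y_{s,t}={}&V_0(y_s)(t-s)+\sum_iV_i(y_s)x^i_{s,t}+\frac12\sum_{i,j}(DV_j\,V_i)(y_s)x^i_{s,t}x^j_{s,t}\\
&+\sum_{i<j}[V_i,V_j](y_s)A^{ij}_{s,t}+o(t-s).
\end{split}
\end{equation}
See \cite{L98,Dav,FH}.

Our driving signal $X$ is a continuous centred Gaussian process on $[0,1]$ with $X_0=0$. Its $d$ components are independent and have stationary increments with spectral density $f$. That is, for each real measure $m$ on $[0,1]$ of total mass zero,
\begin{equation}\label{eq:spec}
\Var\int X^i\,dm=\int_0^\infty|\hat m(\lambda)|^2f(\lambda)\,d\lambda,\qquad \hat m(\lambda)=\int e^{\mathrm i\lambda t}\,m(dt).
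\end{equation}
We assume that $f$ is positive and non-increasing, that $\int_0^1\lambda^2f(\lambda)\,d\lambda<\infty$, and that $f(\lambda)\le C\lambda^{-1-2H_0}$ on $[1,\infty)$ for some $H_0>1/3$. We fix exponents
\[
1/3<\alpha<\beta<H<\min(H_0,1/2).
\]
Here $W$ is the space of continuous paths started at $0$, and $\mu$ is the law of $X$. The canonical lift $\bX:W\to\cC$ is recalled in Proposition \ref{prop:lift}. The decisive condition will be
\begin{equation}\label{eq:div}
\int_1^\infty\lambda f(\lambda)\,d\lambda=\infty .
\end{equation}
Fractional Brownian motion with Hurst index $H_0>1/3$ has $f(\lambda)=c\lambda^{-1-2H_0}$. It satisfies \eqref{eq:div} exactly when $H_0\le1/2$, so Brownian motion is included.

\subsection{Linear and non-linear solution theories}

Rough paths and regularity structures make solution maps continuous by replacing a linear space of noises with a non-linear one. Is this necessary, or could a well-chosen linear space do the same job?

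The classical evidence concerns one functional. Lyons \cite{L91} proved that the iterated integral does not extend continuously to any separable Banach space carrying Wiener measure; see also \cite[Proposition 1.1]{FH}. Sugita \cite{Sug} showed that the skeleton of L\'evy's area depends on the choice of abstract Wiener space. More recently, Chevyrev \cite{Che} excluded Banach spaces for non-linear heat equations with Gaussian initial data, including the DeTurck--Yang--Mills flow in dimension three. In the other direction, Doss \cite{Doss} and Sussmann \cite{Sus} showed that the uniform norm suffices when the noise vector fields commute. For singular SPDEs driven by white noise, Chandra and Hairer \cite[Introduction]{CH} record the expectation that the solution map is not continuous in any reasonable topology.

These results leave two questions. First, which equations admit a linear theory? Second, can one escape the obstruction by leaving the class of separable Banach spaces? To our knowledge neither has been answered, and we answer both.

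Section \ref{sec:crit} contains a criterion valid for every vector topology: a linearly continuous functional cannot detect an independent Gaussian perturbation whose covariance is small in \emph{operator norm}. The perturbation need not be small in $\cH$. Section \ref{sec:loops} constructs such perturbations which enclose a prescribed area. From this we obtain a classification of all continuous functions of the rough path (Theorem \ref{thm:func}) and of all equations \eqref{eq:rde} (Theorem \ref{thm:ito}). Singular SPDEs are treated in Theorem \ref{thm:spde} and Corollary \ref{cor:spde}, with the BPHZ theorem as a black box. Theorem \ref{thm:opt} shows that \eqref{eq:div} cannot be weakened. Signals that need a third level of iterated integrals are not treated.

Two ideas are borrowed. Correlating the Fourier modes of two Gaussian samples goes back to \cite{L91} and is also used in \cite{Che}. Changing a renormalisation constant by an oscillating shift of the noise is the mechanism behind the support theorems of \cite{CF,HSch}.

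\section{A criterion for discontinuity}\label{sec:crit}

By a \emph{small perturbation} we mean a sequence $(\eta_n)$ of centred Gaussian random vectors in $\cH$, independent of $\omega\sim\mu$, whose covariance operators $Q_n$ on $\cH$ satisfy $\|Q_n\|_{\rm op}\to0$. The traces of the $Q_n$ are finite but may be unbounded. The law of $\omega+\eta_n$ is absolutely continuous with respect to $\mu$, so $F(\omega+\eta_n)$ does not depend on the version of $F$.

\begin{theorem}\label{thm:crit}
Let $F,G:W\to\cY$ be Borel maps and $(\eta_n)$ a small perturbation with
\[
F(\omega+\eta_n)\to G(\omega)\quad\text{in probability}.
\]
Then, in every linear setting, $F=G$ at all continuity points of $F$ outside a null set. In particular:
\begin{enumerate}
\item[(i)] if $F$ is linearly continuous, then $F=G$ almost surely;
\item[(ii)] if $F\ne G$ almost surely, then $F$ is totally discontinuous.
\end{enumerate}
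\end{theorem}

\begin{proof}
\emph{Step 1: a coupling.} After discarding finitely many $n$, choose $\delta_n\in(0,1/2]$ with $\delta_n\to0$ and $\delta_n^2\ge\|Q_n\|_{\rm op}$. Put $c_n=(1-2\delta_n^2)^{1/2}$ and
\[
M_n(\omega,a,b)=c_n\omega+\delta_n(a+b),\qquad \omega,a,b\in W .
\]
Let $(e_k)$ be an orthonormal basis of $\cH$ in which $Q_n$ is diagonal, with eigenvalues $q_k$. Set $r_k=q_k/(2\delta_n^2)\in[0,1/2]$. Let $\nu_n$ be the law on $W\times W$ of $(\sum a_ke_k,\sum b_ke_k)$, where the pairs $(a_k,b_k)$ are independent and each consists of two standard Gaussians with correlation $r_k$.

Both marginals of $\nu_n$ equal $\mu$. Since $\sum r_k^2<\infty$, Kakutani's theorem shows that $\nu_n$ is equivalent to $\mu\otimes\mu$. Also $\Var(\delta_n(a_k+b_k))=2\delta_n^2+q_k$. Hence $(\omega,M_n)$ has, under $\mu\otimes\nu_n$, the same law as
\begin{equation}\label{eq:law}
(\omega,\ \omega_n+\eta_n),\qquad \omega_n:=c_n\omega+\sqrt2\,\delta_n\tilde\omega,
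\end{equation}
where $\tilde\omega\sim\mu$ is independent of $(\omega,\eta_n)$. Define the Borel functions
\[
\varphi_n(\omega)=\int\dist\big(F(M_n(\omega,a,b)),F(\omega)\big)\,\nu_n(da,db).
\]

\emph{Step 2: $\varphi_n\to0$ at continuity points.} Fix a linear setting $(E,\tau,D)$. Under $\mu^{\otimes3}$ the law of $M_n$ is $\mu$. So there is a Borel set $W_0$ of full measure such that, for $\omega\in W_0$ and every $n$, we have $M_n(\omega,a,b)\in D$ for $\mu\otimes\mu$-almost all $(a,b)$. The same then holds for $\nu_n$-almost all $(a,b)$.

Let $\omega\in W_0$ be a continuity point and let $\eps>0$. There is a balanced $\tau$-neighbourhood $U$ of $0$ such that
\[
\dist(F(x),F(\omega))<\eps\quad\text{for all }x\in(\omega+U+U+U)\cap D .
\]
The sets $kU$ increase to $E$, and outer measure is continuous along increasing sequences. Hence $\mu^*(kU)>1-\eps$ for some $k$. Let $K\supset kU$ be a Borel set with $\mu(K)=\mu^*(kU)$. Every Borel set disjoint from $kU$ then meets $K$ in a null set.

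For large $n$ we have $(c_n-1)\omega\in U$ and $\delta_nk\le1$. For such $n$ the Borel set
\[
B=\big\{(a,b):M_n(\omega,a,b)\in D,\ \dist(F(M_n(\omega,a,b)),F(\omega))\ge\eps\big\}
\]
is disjoint from $kU\times kU$. If $a\in kU$, the section $B_a$ is disjoint from $kU$, so $\mu(B_a\cap K)=0$. Thus the Borel set $\{a:\mu(B_a\cap K)>0\}$ is disjoint from $kU$, and it too meets $K$ in a null set. By Fubini's theorem $B\cap(K\times K)$ is null for $\mu\otimes\mu$, and therefore for $\nu_n$. Since the marginals of $\nu_n$ are $\mu$,
\[
\nu_n(B)\le2\mu(W\setminus K)<2\eps .
\]
This gives $\varphi_n(\omega)\le3\eps$ for large $n$. Hence the Borel set $\Omega=\{\varphi_n\to0\}$ contains all continuity points in $W_0$.

\emph{Step 3: conclusion.} By \eqref{eq:law} and dominated convergence, $F(\omega_n+\eta_n)\to F(\omega)$ in probability on the event $\{\omega\in\Omega\}$. On the other hand, $(\omega_n,\eta_n)$ has the same law as $(\omega,\eta_n)$, so
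\[
\dist\big(F(\omega_n+\eta_n),G(\omega_n)\big)\to0\quad\text{in probability}.
\]
Each $\omega_n$ has law $\mu$ and $\omega_n\to\omega$ in $W$. By Lusin's theorem, $G(\omega_n)\to G(\omega)$ in probability. Therefore $F=G$ almost everywhere on $\Omega$.
\end{proof}

\begin{remark}
The proof uses only that addition is continuous and that zero has a base of balanced absorbing neighbourhoods. It applies, for example, to the finest vector topology on $E$. Since $U$ may be non-measurable, we need a coupling that is absolutely continuous with respect to $\mu\otimes\mu$. The perfectly correlated samples of \cite{L91,Che} would not serve here.
\end{remark}

\section{Gaussian loops of small covariance}\label{sec:loops}

\subsection{Preliminaries on dyadic sums}

In this section $J$ denotes a dyadic subinterval of $[0,1]$, and $J_-,J_+$ are its left and right halves. For continuous real paths $u,v$ and dyadic rationals $s\le t$, let $I_{s,t}(u,v)$ be the limit, when it exists, of the Riemann sums $\sum_ku_{s,t_k}v_{t_k,t_{k+1}}$ along the dyadic grids. Then
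\begin{gather}
I_{s,t}=I_{s,r}+I_{r,t}+u_{s,r}v_{r,t},\label{eq:chen}\\
I_J(u,v)=\sum_{n\ge0}\ \sum_{J'\subset J,\ |J'|=2^{-n}|J|}u_{J'_-}v_{J'_+}.\label{eq:series}
\end{gather}
If $u$ or $v$ is $C^1$, this is the Riemann--Stieltjes integral.

We use the two standard steps of Kolmogorov's criterion for rough paths, as in the proof of \cite[Theorem 3.1]{FH}.

\begin{enumerate}
\item[(K1)] Suppose $I$ satisfies \eqref{eq:chen} on dyadic rationals, and $|u_J|\le k_1|J|^\beta$, $|v_J|\le k_2|J|^\beta$, $|I_J|\le k_3|J|^{2\beta}$ for all $J$. Then $\|u\|_\beta\le Ck_1$, and $I$ has a continuous extension with $\|I\|_{2\beta}\le C(k_3+k_1k_2)$.
\item[(K2)] Suppose the variables $Z_J$ lie in the sum of the Wiener chaoses of order at most two, and $\|Z_J\|_{L^2}\le\kappa|J|^\gamma$. Then $\|\sup_J|J|^{-\gamma'}|Z_J|\,\|_{L^2}\le C\kappa$ for each $\gamma'<\gamma$.
\end{enumerate}

A centred Gaussian vector $V$ in $W$ is \emph{$\kappa$-dominated} if $\Var\ell(V)\le\kappa^2\Var\ell(X)$ for all $\ell\in W^*$. For real-valued processes we use the same term, with $X^1$ in place of $X$.

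\begin{lemma}\label{lem:est}
Let $U,V$ be continuous, jointly Gaussian, centred real processes. Suppose $V$ is $\kappa'$-dominated and $\|U_J\|_{L^2}\le\kappa|J|^H$ for all $J$.
\begin{enumerate}
\item[(i)] We have $\|V_J\|_{L^2}\le C\kappa'|J|^H$.
\item[(ii)] If $U$ and $V$ are independent, then the Riemann sums converge in $L^2$ and $\|I_J(U,V)\|_{L^2}\le C\kappa\kappa'|J|^{2H}$.
\item[(iii)] If $V$ has $C^1$ paths, then $\|I_J(U,V)-\E I_J(U,V)\|_{L^2}\le C\kappa\kappa'|J|^{2H}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $J_k$, $0\le k<1/h$, be the dyadic intervals of length $h$. We claim that
\begin{equation}\label{eq:bessel}
\Var\sum_kc_kX^1_{J_k}\le Ch^{2H}\sum_kc_k^2 .
\end{equation}
In \eqref{eq:spec} we have $\hat m(\lambda)=(e^{\mathrm ih\lambda}-1)P(h\lambda)$ with $P(x)=\sum c_ke^{\mathrm ikx}$. Since $|P|^2\le h^{-1}\sum c_k^2$, the range $\lambda\le1$ contributes at most $Ch\sum c_k^2$. The range $\lambda\ge1$ contributes at most
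\[
Ch^{2H}\int_0^\infty|P(x)|^2\min(x^2,4)\,x^{-1-2H}dx .
\]
The suprema of the weight over the successive periods of $P$ are summable. Parseval's identity now gives \eqref{eq:bessel}, and with it (i).

For (ii), condition on $U$ and apply \eqref{eq:bessel} with $h=2^{-n-1}|J|$. The $n$-th term of \eqref{eq:series} has second moment at most $C(\kappa\kappa')^22^nh^{4H}$. The square roots of these bounds are summable because $H>1/4$.

For (iii), let $L$ be a Riemann sum, viewed as a bilinear form, and let $(U',V')$ be an independent copy of $(U,V)$. Wick's formula and the Cauchy--Schwarz inequality give
\[
\Var L(U,V)=\E L(U,V')^2+\E\big[L(U,V')L(U',V)\big]\le2\,\E L(U,V')^2 .
\]
Apply (ii) to $(U,V')$ and use Fatou's lemma. The means converge too, since convergence in probability within a fixed sum of chaoses implies convergence in $L^2$.
\end{proof}

\begin{proposition}\label{prop:lift}
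Put $A^{ij}_{s,t}=I_{s,t}(X^i,X^j)-\frac12X^i_{s,t}X^j_{s,t}$ for $i<j$. Then $\bX=(X,A)$ is almost surely in $\cC$, and $X$ is $\beta$-H\"older. For each $h\in\cH\cap C^1$ we have $\bX(\omega+h)=T_h\bX(\omega)$ almost surely. The law of $\bX$ has full support in $\cC$.
\end{proposition}

This is the Stratonovich lift for Brownian motion and the lift of \cite{CQ} for fractional Brownian motion. The statement is standard (cf.\ \cite[Chapter 15]{FV}). We include the proof for our class of densities.

\begin{proof}
The first assertion follows from Lemma \ref{lem:est}, (K1) and (K2). The second follows from bilinearity of the Riemann sums and the Cameron--Martin theorem. In particular, the support $\Sigma$ of $\bX$ is invariant under $T_h$ for $h\in\cH\cap C^1$.

The Cameron--Martin space of one component consists of the functions
\[
t\mapsto\operatorname{Re}\int_0^\infty(e^{\mathrm i\lambda t}-1)\psi(\lambda)f(\lambda)\,d\lambda,\qquad\psi\in L^2(f\,d\lambda;\mathbb C).
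\]
Those with $\psi$ compactly supported in $(0,\infty)$ are smooth and form a dense subspace. Their derivatives are dense in $C[0,1]$, because a measure annihilating them has Fourier transform zero on $(0,\infty)$.

Expand each component of $X$ in an orthonormal basis of such functions, and let $X^{(n)}$ be the $n$-th partial sum. The remainder $R=X-X^{(n)}$ has independent $1$-dominated components, and $\sup_t\|R_t\|_{L^2}\to0$. Lemma \ref{lem:est}(i) also holds with an exponent slightly larger than $H$. Interpolating, we get $\|R_J\|_{L^2}\le\kappa_n|J|^H$ with $\kappa_n\to0$.

The rough path $T_{-X^{(n)}}\bX$ lies in $\Sigma$ and is built from the Riemann sums of $R$. By Lemma \ref{lem:est}(ii), (K1) and (K2), it tends to the zero rough path in probability. So $0\in\Sigma$. Hence $\Sigma$ contains the lifts of all $h\in\cH\cap C^1$, and these are dense in $\cC$.
\end{proof}

\subsection{Prescribing the area}

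\begin{proposition}\label{prop:loops}
Assume \eqref{eq:div}. Let $1\le a<b\le d$, let $\phi(t)=\sum_{|k|\le N}\phi_ke^{\mathrm ikt}$ be a real trigonometric polynomial, and put
\[
g_t=(e_a\wedge e_b)\int_0^t\phi(u)^2\,du ,
\]
where $e_1,\dots,e_d$ is the standard basis of $\R^d$. Then there is a small perturbation $(\eta_n)$ such that $\bX(\omega+\eta_n)\to\bX(\omega)+g$ in $\cC$, in probability.
\end{proposition}

\begin{proof}
Let $B$ be a complex Brownian motion with $\E|B_\lambda|^2=\lambda$, independent of $X$. For $n>N+1$ put
\[
Z_t=\int_{N+1}^ne^{\mathrm i\lambda t}\sqrt{f(\lambda+N)}\,dB_\lambda,\qquad \eps^{-2}=\frac12\int_{N+1}^n\lambda f(\lambda+N)\,d\lambda,\qquad z=\eps\phi Z .
\]
By \eqref{eq:div}, $\eps\to0$ as $n\to\infty$. Define a smooth process $\eta$ by $\eta^a+\mathrm i\eta^b=z-z_0$, with all other components zero. Constants below may depend on $\phi$ but not on $n$.

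\emph{Domination.} Let $m$ be a real measure of mass zero. Since $f(\lambda+N)\le f(\lambda+k)$ for $|k|\le N$,
\begin{align*}
\E\Big|\int z\,dm\Big|^2&=\eps^2\int_{N+1}^n\Big|\sum_k\phi_k\hat m(\lambda+k)\Big|^2f(\lambda+N)\,d\lambda\\
&\le\eps^2\Big(\sum_k|\phi_k|\Big)^2\int_0^\infty|\hat m(\lambda)|^2f(\lambda)\,d\lambda .
\end{align*}
So $\eta^a$ and $\eta^b$ are $C\eps$-dominated, and hence so is $\eta$, with a larger $C$.

\emph{Area.} The area of $\eta$ is
\[
A^{ab}_{s,t}(\eta)=\frac12\int_s^t\operatorname{Im}(\bar z_u\dot z_u)\,du-\frac12\operatorname{Im}(\bar z_sz_t).
\]
We have $\operatorname{Im}(\bar z\dot z)=\eps^2\phi^2\operatorname{Im}(\bar Z\dot Z)$, whose mean is $2\phi^2$ by the choice of $\eps$. Since $H<1/2$,
\[
|\E\operatorname{Im}(\bar z_sz_t)|\le C\eps^2\int_1^\infty\min(\lambda|t-s|,1)f(\lambda)\,d\lambda\le C\eps^2|t-s|^{2H}.
\]
Together with parts (i) and (iii) of Lemma \ref{lem:est}, this gives
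\[
\|I_J(\eta^a,\eta^b)-g^{ab}_J\|_{L^2}\le C\eps^2|J|^{2H}.
\]

\emph{Convergence.} The first levels of $T_\eta\bX$ and $\bX+g$ differ by $\eta$. For $i<j$ their areas differ by
\[
I(X^i,\eta^j)+I(\eta^i,X^j)+\big(I(\eta^i,\eta^j)-g^{ij}\big)-\tfrac12\big(X^i\eta^j+\eta^iX^j+\eta^i\eta^j\big),
\]
where the last bracket consists of products of increments. By Lemma \ref{lem:est}(ii), the first two terms have $L^2$ norm at most $C\eps|J|^{2H}$ on each $J$. Each of the first three terms satisfies \eqref{eq:chen} for its own pair of paths. So (K1) and (K2) show that $T_\eta\bX\to\bX+g$ in probability.

\emph{Finite rank.} The Gaussian vector $\eta$ in $C^1$ has an almost surely convergent expansion $\sum\gamma_kh_k$ with independent standard Gaussians $\gamma_k$. Translation is continuous in $h\in C^1$. We may therefore replace $\eta$ by a sufficiently long partial sum $\eta_n$ and keep the convergence. This partial sum is still $C\eps$-dominated:
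\[
\sum_k\ell(h_k)^2\le C^2\eps^2\Var\ell(X),\qquad\ell\in W^* .
\]
This inequality says that the $h_k$ lie in $\cH$ and that the covariance operator of $\eta_n$ has norm at most $C^2\eps^2$. Finally, $\bX(\omega+\eta_n)=T_{\eta_n}\bX(\omega)$ almost surely, by Proposition \ref{prop:lift} and independence.
\end{proof}

\section{Applications}

\subsection{Functions of the rough path}

Our first application shows that any dependence on the area rules out all vector topologies.

\begin{theorem}\label{thm:func}
Assume \eqref{eq:div}, and let $\Psi:\cC\to\cY$ be continuous. The following are equivalent:
\begin{enumerate}
\item[(i)] $\Psi(\bX)$ is linearly continuous;
\item[(ii)] $\Psi(x,A)$ does not depend on $A$;
\item[(iii)] $\Psi(\bX)$ has a version that is continuous on the space of $\beta$-H\"older paths.
\end{enumerate}
Moreover, L\'evy's area $A^{12}_{0,1}$ is totally discontinuous.
\end{theorem}

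\begin{proof}
Let $g$ and $\eta_n$ be as in Proposition \ref{prop:loops}. Then
\begin{equation}\label{eq:limit}
\Psi(\bX(\omega+\eta_n))\to\Psi(\bX(\omega)+g)\quad\text{in probability}.
\end{equation}
For $\Psi=A^{12}_{0,1}$, $(a,b)=(1,2)$ and $\phi=1$, the limit is $A^{12}_{0,1}+1$. Theorem \ref{thm:crit}(ii) gives the last assertion.

(i)$\Rightarrow$(ii). By \eqref{eq:limit} and Theorem \ref{thm:crit}(i), $\Psi(\bX+g)=\Psi(\bX)$ almost surely. Since $\bX$ has full support, $\Psi(\bx+g)=\Psi(\bx)$ for all $\bx\in\cC$. The paths $g$ with this property form a closed additive subgroup of $\mathcal G$. Every real trigonometric polynomial is a difference of two squares of such polynomials, and trigonometric polynomials are dense in $C[0,1]$. So the subgroup contains all $C^1$ paths, and it equals $\mathcal G$. This is (ii).

(ii)$\Rightarrow$(iii). We use the construction of Lyons and Victoir \cite{LV}. For $\beta$-H\"older real paths $u,v$, define recursively
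\[
\tilde I_{[0,1]}=0,\qquad\tilde I_{J_-}=\tilde I_{J_+}=\tfrac12\big(\tilde I_J-u_{J_-}v_{J_+}\big).
\]
This extends uniquely to a solution of \eqref{eq:chen} on dyadic rationals. Since $2^{2\beta-1}<1$, induction gives $|\tilde I_J|\le C\|u\|_\beta\|v\|_\beta|J|^{2\beta}$. By (K1), $\tilde I$ is a bounded bilinear map into the $2\beta$-H\"older two-parameter functions. Setting $A^{ij}=\tilde I(x^i,x^j)-\frac12x^ix^j$ for $i<j$, we obtain a continuous map $\sigma$ from $\beta$-H\"older paths to $\cC$, with $\sigma(x)$ lying over $x$. By (ii), $\Psi\circ\sigma$ is a version of $\Psi(\bX)$.

(iii)$\Rightarrow$(i) holds because $X$ is almost surely $\beta$-H\"older.
\end{proof}

\subsection{The It\^o map}

Let $\Gamma\subset\R^e$ be the closure of the reachable set $\{y^h_t:t\in[0,1],\ h\text{ Lipschitz}\}$ of \eqref{eq:rde}. The \emph{It\^o map} is $\omega\mapsto y^{\bX(\omega)}\in C([0,1],\R^e)$. For Brownian motion it is the solution of the Stratonovich equation.

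\begin{theorem}\label{thm:ito}
Assume \eqref{eq:div}, and let $V_0,\dots,V_d\in C_b^3$.
\begin{enumerate}
\item[(i)] If $[V_i,V_j]=0$ on $\Gamma$ for all $1\le i<j\le d$, then the It\^o map has a version that is continuous in the uniform norm.
\item[(ii)] Otherwise the It\^o map is not linearly continuous.
\item[(iii)] If $[V_i,V_j](y_0)\ne0$ for some $1\le i<j\le d$, then it is totally discontinuous.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $g_t=t\,e_a\wedge e_b$ with $a<b$. Replacing $\bx$ by $\bx+g$ adds the term $[V_a,V_b](y_s)(t-s)$ to \eqref{eq:davie}. This is the way a perturbation of the area acts as a bracket drift; see \cite[Theorem 2]{FO}. Subtracting the two expansions, we obtain
\begin{equation}\label{eq:br}
y^{\bx+g}=y^{\bx}\quad\Longrightarrow\quad[V_a,V_b](y^{\bx}_t)=0\ \text{ for all }t\in[0,1].
\end{equation}
If the It\^o map is linearly continuous, Theorem \ref{thm:func} gives $y^{\bx+g}=y^{\bx}$ for all $\bx$ and all $a<b$. Taking for $\bx$ the lifts of Lipschitz paths, we see that all brackets vanish on $\Gamma$. This proves (ii). If $[V_a,V_b](y_0)\neq0$, then \eqref{eq:br} shows that $y^{\bx+g}\ne y^{\bx}$ for every $\bx$. So (iii) follows from \eqref{eq:limit} with $\phi=1$ and Theorem \ref{thm:crit}(ii).

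For (i) we run the argument of \cite{Doss,Sus} on $\Gamma$. This set is invariant under the flows $e^{sV_i}$ for $1\le i\le d$ and $s\in\R$. Indeed, the points $y^h_t$ with $t<1$ are dense in $\Gamma$, and $h$ may be continued after time $t$ by the segment $se_i$, run arbitrarily fast.

For $z\in\Gamma$ and $1\le i,k\le d$ we have
\[
\frac{d}{ds}\Big[(De^{sV_k}(z))^{-1}V_i(e^{sV_k}z)\Big]=(De^{sV_k}(z))^{-1}[V_k,V_i](e^{sV_k}z)=0 .
\]
Hence $\Phi(x,z)=e^{x^1V_1}\circ\dots\circ e^{x^dV_d}(z)$ satisfies $\partial_{x^i}\Phi(x,z)=V_i(\Phi(x,z))$ for all $x\in\R^d$ and $z\in\Gamma$. For Lipschitz $h$, the path $z_t=\Phi(h_t,\cdot)^{-1}(y^h_t)$ stays in $\Gamma$. Differentiating $y^h=\Phi(h,z)$ gives
\[
\dot z_t=\big(\partial_z\Phi(h_t,z_t)\big)^{-1}V_0(\Phi(h_t,z_t)),\qquad z_0=y_0 .
\]
For bounded $h_t$, the right-hand side is bounded and Lipschitz in $(h_t,z_t)$. By Gronwall's lemma, $h\mapsto y^h$ extends continuously to $W$. By density of Lipschitz lifts in $\cC$, the extension takes the value $y^{\bx}$ at the first level of $\bx$.
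\end{proof}

\subsection{Singular SPDEs}

For singular SPDEs the renormalisation constant takes the place of the area. We first isolate the properties of the solution theory that we need, and then check them in examples.

Let $\xi$ be white noise on $\Lambda=\R\times\T^{n_0}$, or on $\Lambda=\T^{n_0}$ for equations with time-independent noise. Thus $\cH=L^2(\Lambda)$, and $W$ is any separable Hilbert space of distributions carrying $\xi$. Fix a smooth mollifier $\rho\ge0$ of integral one, supported in the unit ball and even in the space variable. For $\delta\in(0,1]$ let $\rho_\delta$ be its parabolic rescaling, and let $q_\delta=\rho_\delta*\rho_\delta(-\,\cdot)$ be the covariance of $\rho_\delta*\xi$.\footnote{Kernels are defined on Euclidean space and act on $\Lambda$ by periodisation. For $\Lambda=\T^{n_0}$ the scaling is Euclidean.}

Let $\cQ_m$ be the convex hull of $0$ and of all convolution products of at most $m$ functions $q_\delta$. Each $r\in\cQ_m$ satisfies $0\le\hat r\le1$ and is the covariance of a smooth stationary Gaussian field.

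Let $S(\zeta,\theta)\in\cY$ be the solution, on a fixed time interval $[0,T]$, of an equation with smooth noise $\zeta$ and counterterm $\theta\in\R^k$. We assume that $S$ is Borel and depends on $\zeta$ only through its restriction to times in $[0,T]$. We also assume the following.

\begin{enumerate}
\item[(R1)] There is a renormalisation constant of the form $c(p)=\sum_{j=1}^{j_0}c_j(p,\dots,p)\in\R^k$, where each $c_j$ is symmetric, $j$-linear and continuous on $C_c^\infty$.
\item[(R2)] There are Borel maps $F_\theta:W\to\cY$ with the following property. Fix $m$, and let $\delta_n\to0$, $\eps_n\to0$ and $\theta_n\to\theta$. Let $\eta_n$ be centred stationary Gaussian fields, independent of $\xi$, with covariances in $\eps_n\cQ_m$. If $p_n$ is the covariance of $\zeta_n=\rho_{\delta_n}*(\xi+\eta_n)$, then
\[
S(\zeta_n,\,c(p_n)+\theta_n)\to F_\theta(\xi)\quad\text{in probability}.
\]
\item[(R3)] For each $\theta\ne0$, we have $F_\theta(\xi)\ne F_0(\xi)$ almost surely.
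\end{enumerate}

Taking $\eta_n=0$ in (R2) shows that $F_0$ is the usual renormalised solution, that is, the limit in probability of
\[
S_\delta(\xi):=S(\rho_\delta*\xi,\,c(q_\delta)).
\]

\begin{theorem}\label{thm:spde}
Assume \emph{(R1)--(R3)}. If $\sup_{\delta\in(0,1]}|c(q_\delta)|=\infty$, then $F_0$ is totally discontinuous.
\end{theorem}

The proof rests on two lemmas. The first says that a divergent constant can be moved by a fixed amount with an arbitrarily weak additional noise. Put
\[
P_{\delta,r}(t)=c(q_\delta+t\,q_\delta*r)-c(q_\delta),\qquad t\in[0,1].
\]

\begin{lemma}\label{lem:poly}
Under the hypotheses of Theorem \ref{thm:spde} there is an $m$ with the following property. For each $\eps\in(0,1]$ there is $r\in\eps\cQ_m$ such that
\[
\limsup_{\delta\to0}\ \max_{t\in[0,1]}|P_{\delta,r}(t)|>1 .
\]
\end{lemma}

\begin{proof}
Some $c_j$ is unbounded on $\cQ_1^j$. Let $j$ be the largest index such that $c_j$ is unbounded on $\cQ_m^j$ for some $m$, and fix such an $m$.

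Suppose the conclusion fails for some $\eps$. The $P_{\delta,r}$ are polynomials of degree at most $j_0$. So, for $r\in\eps\cQ_m$, the limit superior as $\delta\to0$ of the size of each coefficient is bounded by a constant independent of $r$. With $r_\delta=q_\delta*r\in\cQ_{m+1}$, the coefficient of $t^j$ is
\[
c_j(r_\delta,\dots,r_\delta)+\sum_{l>j}\binom lj\,c_l(\underbrace{r_\delta,\dots,r_\delta}_{j},q_\delta,\dots,q_\delta).
\]
The sum over $l>j$ is bounded uniformly in $r$ and $\delta$, by maximality of $j$. The first term tends to $c_j(r,\dots,r)$, because $r_\delta\to r$ in $C_c^\infty$. Hence $c_j(r,\dots,r)$ is bounded on $\eps\cQ_m$, and by homogeneity on $j\cQ_m$.

For $r_1,\dots,r_j\in\cQ_m$ and $L\subset\{1,\dots,j\}$, the sum $r_L=\sum_{i\in L}r_i$ lies in $j\cQ_m$. The polarisation identity
\[
j!\,c_j(r_1,\dots,r_j)=\sum_L(-1)^{j-|L|}c_j(r_L,\dots,r_L)
\]
now shows that $c_j$ is bounded on $\cQ_m^j$. This is a contradiction.
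\end{proof}

\begin{lemma}\label{lem:cm}
Let $h$ be a random element of $\cH$, independent of $\xi$. Then
\[
\lim_{\delta\to0}\ \sup_{t\in[0,1]}\E\dist\big(S_\delta(\xi+\sqrt t\,h),\,F_0(\xi+\sqrt t\,h)\big)=0 .
\]
\end{lemma}

\begin{proof}
Put $s_\delta^2=\E\dist(S_\delta(\xi),F_0(\xi))^2$, so that $s_\delta\to0$. Given $h$, the Cameron--Martin density of $\xi+\sqrt t\,h$ has $L^2(\mu)$ norm at most $e^{|h|^2_{\cH}/2}$. The expectation is therefore at most $\E\min(1,s_\delta e^{|h|^2_{\cH}/2})$, which tends to $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spde}]
Let $\chi$ be a compactly supported function of time with values in $[0,1]$, equal to $1$ on $[-1,T+1]$. For time-independent noise take $\chi=1$.

For each $n$, Lemma \ref{lem:poly} with $\eps=1/n$ gives some $r_n\in n^{-1}\cQ_m$. Let $\tilde\eta_n$ be a stationary Gaussian field with covariance $r_n$, independent of $\xi$. Then $\chi\tilde\eta_n$ takes values in $\cH$, and its covariance operator has norm at most $\sup\hat r_n\le1/n$.

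Choose $\delta_n\le1/n$ such that $\max_t|P_{\delta_n,r_n}(t)|>1$ and the supremum in Lemma \ref{lem:cm}, for $h=\chi\tilde\eta_n$, is below $1/n$. Since $P_{\delta_n,r_n}(0)=0$, there is $t_n\in[0,1]$ such that $\theta_n:=-P_{\delta_n,r_n}(t_n)$ has norm $1$. Passing to a subsequence, we may assume $\theta_n\to\theta$ with $|\theta|=1$.

Put $\eta_n=\sqrt{t_n}\,\tilde\eta_n$ and $\zeta_n=\rho_{\delta_n}*(\xi+\eta_n)$. The covariance of $\zeta_n$ is $p_n=q_{\delta_n}+t_nq_{\delta_n}*r_n$, so $c(q_{\delta_n})=c(p_n)+\theta_n$. The cut-off $\chi$ does not affect the mollified noise on $[0,T]$. By (R2),
\[
S_{\delta_n}(\xi+\chi\eta_n)=S(\zeta_n,\,c(p_n)+\theta_n)\to F_\theta(\xi)\quad\text{in probability}.
\]
By the choice of $\delta_n$, it follows that $F_0(\xi+\chi\eta_n)\to F_\theta(\xi)$ in probability. The sequence $(\chi\eta_n)$ is a small perturbation. Now apply (R3) and Theorem \ref{thm:crit}(ii).
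\end{proof}

We apply this to the following equations, each with a fixed smooth initial condition, which is non-zero in the last case:
\begin{align}
\partial_tu&=\partial_x^2u+(\partial_xu)^2-\theta+\zeta&&\text{on }\T,\tag{KPZ}\\
\partial_tu&=\Delta u-u^3+\theta u+\zeta&&\text{on }\T^2\text{ or }\T^3,\tag{$\Phi^4$}\\
\partial_tu&=\Delta u+u\zeta-\theta u&&\text{on }\T^2\text{ or }\T^3.\tag{PAM}
\end{align}
The noise is white in space and time for the first two equations, and white in space for the third. The renormalised solutions exist for all times \cite{H13,MW2,MW3,HL}. We take for $\cY$ the Sobolev space $H^{-s}((0,T)\times\T^{n_0})$ with any $s\ge1$. Discontinuity for this target implies discontinuity for every finer one.

\begin{corollary}\label{cor:spde}
The renormalised solution maps of \emph{(KPZ)}, $(\Phi^4)$ and \emph{(PAM)} are totally discontinuous functions of the white noise.
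\end{corollary}

\begin{proof}
Let $c(p)$ be the BPHZ counterterm \cite{BHZ,BCCH} for a stationary Gaussian noise with covariance $p$. For covariances that are even in space, it has the scalar form displayed in the equations. By Wick's formula it is a finite sum of products of Feynman integrals of $p$, which gives (R1). It is well known that $c(q_\delta)$ diverges, like $\log(1/\delta)$ for $(\Phi^4)$ and (PAM) on $\T^2$, and like $1/\delta$ in the other cases \cite{H13,H14,HL}.

For (R2) we use the Gaussian case of the BPHZ theorem \cite[Section 2]{CH}; see also \cite{HSt}. For the regularity structures of these equations it gives the following. Let smooth stationary Gaussian fields $\zeta_n$ converge to $\xi$ in probability. Suppose their covariances are supported in a fixed ball and satisfy, uniformly in $n$,
\begin{equation}\label{eq:cz}
\int|p_n|\le C,\qquad|D^lp_n(z)|\le C_l\,|z|_{\mathfrak s}^{-|\mathfrak s|-|l|_{\mathfrak s}}\quad\text{for every multi-index }l,
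\end{equation}
where $\mathfrak s$ is the scaling. Then the BPHZ models of $\zeta_n$ converge in probability to the BPHZ model of $\xi$.

Consider a convolution of at most $m+1$ functions $q_\delta$, the largest scale being $\bar\delta$. It is non-negative with integral one, it is supported in a ball of radius $C_m\bar\delta$, and its $l$-th derivative is $O(\bar\delta^{-|\mathfrak s|-|l|_{\mathfrak s}})$. So \eqref{eq:cz} holds uniformly on $\cQ_{m+1}$, and hence for the noises in (R2). These noises converge to $\xi$ because the spectral density of $\eta_n$ is at most $\eps_n$. The solution depends continuously on the model and on the parameter $\theta$ \cite{H14}, and (R2) follows.

It remains to check (R3). For (KPZ) we have $F_\theta=F_0-\theta t$. For (PAM) we have $F_\theta=e^{-\theta t}F_0$, and $F_0$ is not identically zero. For $(\Phi^4)$, both $F_\theta$ and $F_0$ are reconstructions of modelled distributions over the same model. The coefficients of such a modelled distribution are determined by the model and by its reconstruction \cite[Section 9]{H14}. So if $F_\theta=F_0=u$, the two renormalised cubic terms agree, and subtracting the equations gives $\theta u=0$. But for positive times $u$ differs by a continuous function from the solution of the linear stochastic heat equation, which almost surely is not a continuous function. Hence $u\ne0$, and $\theta=0$.
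\end{proof}

\subsection{Optimality of the spectral condition}\label{sec:opt}

When \eqref{eq:div} fails, one Banach space serves for all equations at once.

\begin{theorem}\label{thm:opt}
Suppose $\int_1^\infty\lambda f(\lambda)\,d\lambda<\infty$. Let $E$ be the Banach space of paths $x\in W$ for which
\[
\|x\|_*^2=\sup_J\ |J|^{-2\beta}\sum_{J'\subset J}|x_{J'}|^2<\infty ,
\]
where $J$ and $J'$ range over dyadic intervals. Then $\mu(E)=1$, and $\bX$ has a version that is continuous from $E$ to $\cC$. In particular, $\Psi(\bX)$ is linearly continuous for every continuous $\Psi$, and so is every It\^o map.
\end{theorem}

\begin{proof}
We have $\sum_{n\ge0}2^n\min(4^{-n}\lambda^2,4)\le C\min(\lambda,\lambda^2)$. By \eqref{eq:spec} and the hypothesis,
\[
\sum_{n\ge0}2^n\,\E|X_{0,2^{-n}}|^2<\infty .
\]
By stationarity of the increments and Minkowski's inequality, $Z_J=\sum_{J'\subset J}|X_{J'}|^2$ satisfies $\|Z_J\|_{L^2}\le C|J|$. Since $2\beta<1$, (K2) gives $\|X\|_*<\infty$ almost surely.

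For real paths $u,v$ with finite norms we have $|u_J|\le\|u\|_*|J|^\beta$. By the Cauchy--Schwarz inequality, the series \eqref{eq:series} converges absolutely and
\[
|I_J(u,v)|\le\|u\|_*\|v\|_*|J|^{2\beta}.
\]
By (K1), $I$ is a bounded bilinear map into the $2\beta$-H\"older two-parameter functions. The formula of Proposition \ref{prop:lift} therefore defines a continuous map $E\to\cC$, and this map is a version of $\bX$.
\end{proof}

\begin{remark}
Theorems \ref{thm:ito} and \ref{thm:opt} together decide every case in our class. The It\^o map is linearly continuous if and only if the noise vector fields commute on $\Gamma$ or $\int_1^\infty\lambda f(\lambda)\,d\lambda<\infty$. H\"older exponents do not detect this threshold. For instance, if $f(\lambda)=\lambda^{-2}(\log(2+\lambda))^{-\gamma}$ with $\gamma\ge0$, the paths are H\"older continuous of every order below $1/2$. A non-commutative equation is then linearly continuous exactly when $\gamma>1$.
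\end{remark}

\begin{thebibliography}{99}

\bibitem{Bog} V. I. Bogachev, \emph{Gaussian Measures}, American Mathematical Society, 1998.

\bibitem{BCCH} Y. Bruned, A. Chandra, I. Chevyrev and M. Hairer, Renormalising SPDEs in regularity structures, \emph{J. Eur. Math. Soc.} 23 (2021), 869--947.

\bibitem{BHZ} Y. Bruned, M. Hairer and L. Zambotti, Algebraic renormalisation of regularity structures, \emph{Invent. Math.} 215 (2019), 1039--1156.

\bibitem{CH} A. Chandra and M. Hairer, An analytic BPHZ theorem for regularity structures, arXiv:1612.08138.

\bibitem{Che} I. Chevyrev, Norm inflation for a non-linear heat equation with Gaussian initial conditions, arXiv:2205.14350.

\bibitem{CF} K. Chouk and P. K. Friz, Support theorem for a singular SPDE: the case of gPAM, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 54 (2018), 202--219.

\bibitem{CQ} L. Coutin and Z. Qian, Stochastic analysis, rough path analysis and fractional Brownian motions, \emph{Probab. Theory Related Fields} 122 (2002), 108--140.

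\bibitem{Dav} A. M. Davie, Differential equations driven by rough paths: an approach via discrete approximation, \emph{Appl. Math. Res. Express} (2008).

\bibitem{Doss} H. Doss, Liens entre \'equations diff\'erentielles stochastiques et ordinaires, \emph{Ann. Inst. H. Poincar\'e B} 13 (1977), 99--125.

\bibitem{FH} P. K. Friz and M. Hairer, \emph{A Course on Rough Paths}, 2nd ed., Springer, 2020.

\bibitem{FO} P. Friz and H. Oberhauser, Non-standard approximations of the It\^o-map, arXiv preprint, 2008.

\bibitem{FV} P. K. Friz and N. B. Victoir, \emph{Multidimensional Stochastic Processes as Rough Paths}, Cambridge University Press, 2010.

\bibitem{H13} M. Hairer, Solving the KPZ equation, \emph{Ann. of Math.} 178 (2013), 559--664.

\bibitem{H14} M. Hairer, A theory of regularity structures, \emph{Invent. Math.} 198 (2014), 269--504.

\bibitem{HL} M. Hairer and C. Labb\'e, Multiplicative stochastic heat equations on the whole space, \emph{J. Eur. Math. Soc.} 20 (2018), 1005--1054.

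\bibitem{HSch} M. Hairer and P. Sch\"onbauer, The support of singular stochastic PDEs, arXiv:1909.05526.

\bibitem{HSt} M. Hairer and R. Steele, The BPHZ theorem for regularity structures via the spectral gap inequality, arXiv:2301.10081.

\bibitem{L91} T. Lyons, On the non-existence of path integrals, \emph{Proc. Roy. Soc. London Ser. A} 432 (1991), 281--290.

\bibitem{L98} T. Lyons, Differential equations driven by rough signals, \emph{Rev. Mat. Iberoamericana} 14 (1998), 215--310.

\bibitem{LV} T. Lyons and N. Victoir, An extension theorem to rough paths, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 24 (2007), 835--847.

\bibitem{MW2} J.-C. Mourrat and H. Weber, Global well-posedness of the dynamic $\Phi^4$ model in the plane, \emph{Ann. Probab.} 45 (2017), 2398--2476.

\bibitem{MW3} J.-C. Mourrat and H. Weber, The dynamic $\Phi^4_3$ model comes down from infinity, \emph{Comm. Math. Phys.} 356 (2017), 673--753.

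\bibitem{Sug} H. Sugita, Various topologies in the Wiener space and L\'evy's stochastic area, \emph{Probab. Theory Related Fields} 91 (1992), 283--296.

\bibitem{Sus} H. J. Sussmann, On the gap between deterministic and stochastic ordinary differential equations, \emph{Ann. Probab.} 6 (1978), 19--41.

\end{thebibliography}

\end{document}
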